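# MASSLESS EXCHANGE IN AdS$_{d+1}$ AS A SINGLE INTEGRAL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We evaluate the Witten diagram for gauge boson exchange between charged scalars in AdS$_{d+1}$, for every $d\ge3$ and all real scale dimensions above the unitarity bound. The position space amplitude is a single Feynman parameter integral of a ${}_3F_2$ function, and no truncation condition is needed. With a Gegenbauer polynomial inserted, the same formula gives the exchange of a massless field of any spin, up to contact diagrams. The coefficient of the crossed channel logarithm is obtained to all orders. For odd $d$ the amplitudes are never polylogarithmic. For odd $d$ and integer scale dimensions they all reduce to dilogarithms and the same three elliptic integrals.

## 1. Introduction

One of the first exchange diagrams computed in the AdS/CFT correspondence was that of a gauge boson between scalars of dimensions $\Delta$ and $\Delta'$. For even $d$ and integer $\Delta$, D'Hoker and Freedman [1] reduced it to a finite sum of 2-parameter integrals and found its logarithmic singularities. Later work went in three directions.

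1. If $\Delta-d/2$ or $\Delta'-d/2$ is a non-negative integer, the diagram truncates to a finite sum of contact diagrams, or $D$-functions [2]. This excludes generic dimensions, and also integer dimensions in AdS$_4$.

2. For general dimensions and spin, exchange diagrams are known as double Mellin–Barnes integrals of an infinite series of poles [3–5], as spectral integrals over conformal partial waves [5,6], and as infinite sums of conformal blocks [7]. Position space resummations are known for special dimensions [8].

3. Particular AdS$_4$ amplitudes have recently been written as finite sums of $\bar D$-functions with half-integer and non-positive weights [9,10]. Nocchi and Rastelli [10] also point out an elliptic curve in their example. Elliptic functions had appeared earlier in AdS$_4$ loop diagrams [11].

In this paper we give one position space formula for massless exchange which covers all these cases. Throughout, $\epsilon=d/2-1$, $d\geq3$ and $\Delta,\Delta'>\epsilon$. We write $F$ for ${}_2F_1$ and use the cross ratios

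$$X={x_{12}^2x_{34}^2\over x_{13}^2x_{24}^2}=\zeta\bar\zeta,\qquad Y={x_{14}^2x_{23}^2\over x_{13}^2x_{24}^2}=(1-\zeta)(1-\bar\zeta).\tag{1.1}$$

For a polynomial $p$ and a function $\Phi$, define

$$I[p;\Phi]=\int_0^1{d\alpha\,p(\alpha)\over\alpha(1-\alpha)}\,\Phi(\rho),\qquad \rho={X\over\alpha}+{Y\over1-\alpha}-1={(\alpha-\zeta)(\alpha-\bar\zeta)\over\alpha(1-\alpha)}.\tag{1.2}$$

In euclidean signature $\rho\ge0$. For each spin $J\ge1$ we set $c=\Delta+\Delta'+J-1$ and

$$p_J(\alpha)=F(-J,J+2\epsilon-1;\epsilon;\alpha),$$

$$\Phi_J(\rho)={}_3F_2(\Delta,\Delta',\epsilon;\,c,\epsilon+1;\,-\rho)=\epsilon\int_0^1d\lambda\,\lambda^{\epsilon-1}F(\Delta,\Delta';c;-\lambda\rho).\tag{1.3}$$

Here $p_J$ is a Gegenbauer polynomial in $1-2\alpha$, and $p_1=1-2\alpha$. Our main result is that the diagram of [1], stripped of the normalization of its external legs, equals

$$\boxed{\;W={\pi^{d/2}\,\Gamma(\Delta+\Delta'-\epsilon)\over(d-2)\,\Gamma(\Delta+\Delta')}\;{I[1-2\alpha;\Phi_1]\over|x_{13}|^{2\Delta}|x_{24}|^{2\Delta'}}\;}\tag{1.4}$$

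We also show that $I[p_J;\Phi_J]$ is the exchange diagram of a massless field of spin $J$, up to normalization and the usual contact terms. The graviton is the case $J=2$.

One-parameter integrals for contact diagrams and for conformal blocks are classical [12,13]. To our knowledge it is new that the whole exchange diagram, including its double-trace contributions, has such a form for arbitrary $d$, $\Delta$ and $\Delta'$.

In §2 we do the first bulk integral by the method of [2]. In §3 we do the second, obtain (1.4), and extend it to all spins. In §4 we find the singularities in both channels, show that generic amplitudes are not finite sums of $\bar D$-functions, and carry out the elliptic evaluation for odd $d$.

## 2. The Gauge Field of a Scalar Pair

We use the metric $ds^2=(dz_0^2+d\vec z^{\,2})/z_0^2$ and the functions $K_i=z_0/(z_0^2+(\vec z-\vec x_i)^2)$. They obey

$$\nabla\ln K_i\cdot\nabla\ln K_j=1-2x_{ij}^2K_iK_j.\tag{2.1}$$

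The conserved currents at the two vertices are

$$j_\mu=\Delta\,(K_1K_3)^\Delta\,\partial_\mu\ln{K_3\over K_1},\qquad j'_\mu=\Delta'(K_2K_4)^{\Delta'}\partial_\mu\ln{K_4\over K_2}.\tag{2.2}$$

With $G_{\mu\nu'}$ the propagator of [1], the amplitude is

$$W=\int d^{d+1}w\sqrt g\;A_\nu\,j'^\nu,\qquad A_{\nu'}(w)=\int d^{d+1}z\sqrt g\;j^\mu(z)\,G_{\mu\nu'}(z,w).\tag{2.3}$$

The correlator in eq. (3.4) of [1] is $C_\Delta^2C_{\Delta'}^2W$.

Following [2], we find $A$ from Maxwell's equation $-D^\mu(\partial_\mu A_\nu-\partial_\nu A_\mu)=j_\nu$. Send $x_1$ to $0$ and $x_3$ to $\infty$, and use global coordinates

$$ds^2=\cosh^2r\,d\tau^2+dr^2+\sinh^2r\,d\Omega_{d-1}^2.$$

Then $y\equiv x_{13}^2K_1K_3=1/\cosh^2r$ and $d\ln(K_3/K_1)=2\,d\tau$. The source is invariant under rotations and translations of $\tau$, and is odd under $\tau\to-\tau$. The same holds for $A$, so

$$A_\mu=\Delta\,|x_{13}|^{-2\Delta}\,a(y)\,\partial_\mu\ln{K_3\over K_1}.\tag{2.4}$$

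With $\vartheta=y\,d/dy$, Maxwell's equation becomes

$$-{\cosh r\over\sinh^{d-1}r}\,\partial_r\Big({\sinh^{d-1}r\over\cosh r}\,\partial_ra\Big)=4\big[y\,\vartheta(\vartheta+1)-\vartheta(\vartheta-\epsilon)\big]a=y^\Delta.\tag{2.5}$$

As in [2], $a$ is regular on the geodesic $y=1$ and vanishes at the boundary $y=0$. A solution regular at $y=1$ is obtained by integrating (2.5) outward from $r=0$. The homogeneous solutions are a constant and $\int_0^ydt\,t^{\epsilon-1}(1-t)^{-\epsilon-1}$, which grows like $(1-y)^{-\epsilon}$. Hence $a$ is the unique solution that vanishes at $y=0$ and is $o((1-y)^{-\epsilon})$ as $y\to1$.

To construct it, let $\mathbb N=\{0,1,2,\dots\}$ and

$$S_b(y)=\sum_{k\in b+\mathbb N}{\Gamma(k)\over\Gamma(k+1-\epsilon)}\,y^k.\tag{2.6}$$

The operator in (2.5) maps $y^k$ to $4k(k+1)y^{k+1}-4k(k-\epsilon)y^k$. It therefore maps $S_b$ to $-4\,y^b\,\Gamma(b+1)/\Gamma(b-\epsilon)$, which vanishes for $b=\epsilon$. The coefficients in (2.6) behave as $k^{\epsilon-1}$, so $S_b\sim\Gamma(\epsilon)(1-y)^{-\epsilon}$ for every $b$. This leading singularity cancels in a difference of two series, and we conclude that

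$$a(y)={\Gamma(\Delta-\epsilon)\over4\,\Gamma(\Delta+1)}\,\big[S_\epsilon(y)-S_\Delta(y)\big].\tag{2.7}$$

When $\Delta-\epsilon$ is an integer, all but finitely many terms cancel. This is the truncation of [2]. We keep both infinite series and sum them after the second integration.

## 3. The Exchange Integrals

*a. The Mellin form of the transform*

We use Mellin variables $\delta,\delta'$ with positive real parts, and abbreviate

$$\sigma=\delta+\delta',\qquad\int d\mu=\int{d\delta\,d\delta'\over(2\pi i)^2}\,X^{-\delta}Y^{-\delta'}\,\Gamma(\delta)^2\Gamma(\delta')^2.$$

Suppose that $\Phi(\rho)=\int{d\sigma\over2\pi i}(1+\rho)^{-\sigma}\hat\Phi(\sigma)$, with $\hat\Phi$ decaying exponentially along a line ${\rm Re}\,\sigma>0$. Insert into (1.2) the identity

$$\Big({X\over\alpha}+{Y\over1-\alpha}\Big)^{-\sigma}=\int{d\delta\over2\pi i}\,{\Gamma(\delta)\Gamma(\delta')\over\Gamma(\sigma)}\Big({\alpha\over X}\Big)^{\delta}\Big({1-\alpha\over Y}\Big)^{\delta'}.$$

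All integrals converge absolutely, and the $\alpha$-integral is a sum of beta functions. Thus

$$I[p;\Phi]=\int d\mu\;\langle p\rangle\,{\hat\Phi(\sigma)\over\Gamma(\sigma)^2},\qquad\big\langle\alpha^i(1-\alpha)^j\big\rangle\equiv{(\delta)_i(\delta')_j\over(\sigma)_{i+j}},\tag{3.1}$$

where $\langle\cdot\rangle$ is extended linearly. We shall combine this with Barnes' formula, valid for $n\geq 0$ and $0<{\rm Re}\,\sigma<a,b$:

$$\int{d\sigma\over2\pi i}\,{\Gamma(\sigma)\Gamma(\sigma+n)\Gamma(a-\sigma)\Gamma(b-\sigma)\over(1+\rho)^{\sigma}}={\Gamma(a)\Gamma(b)\Gamma(a+n)\Gamma(b+n)\over\Gamma(a+b+n)}\,F(a,b;a+b+n;-\rho).\tag{3.2}$$

*b. The integral over $w$*

Each power of $y$ in (2.7) leads to an integral

$$T_k=\int d^{d+1}w\sqrt g\;y^k(K_2K_4)^{\Delta'}\,\nabla\ln{K_3\over K_1}\cdot\nabla\ln{K_4\over K_2}.\tag{3.3}$$

The series may be integrated term by term. Indeed, by (2.1) the two gradients have norms $2\sqrt y$ and $2\sqrt{y'}$, where $y'=x_{24}^2K_2K_4$. The sum of the absolute values of all terms is then bounded by a multiple of $y^{\epsilon+1/2}(1-y)^{-\epsilon}\,y'^{\,\Delta'+1/2}$. This is integrable at the boundary because $2\epsilon+2\Delta'+2>d$. It is integrable at the geodesic $r=0$, which has codimension $d$, because $(1-y)^{-\epsilon}\sim r^{2-d}$.

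By (2.1), the scalar product in (3.3) is

$$2\big(x_{14}^2K_1K_4+x_{23}^2K_2K_3-x_{12}^2K_1K_2-x_{34}^2K_3K_4\big).$$

So $T_k$ is a sum of four contact integrals. These have the standard representation [3]

$$\int d^{d+1}w\sqrt g\prod_iK_i^{\Delta_i}={\pi^{d/2}\,\Gamma\big({1\over2}\sum_i\Delta_i-{d\over2}\big)\over2\prod_i\Gamma(\Delta_i)}\int{d\delta_{12}\,d\delta_{14}\over(2\pi i)^2}\prod_{i<j}{\Gamma(\delta_{ij})\over|x_{ij}|^{2\delta_{ij}}},\tag{3.4}$$

where $\sum_{j\ne i}\delta_{ij}=\Delta_i$. In the term containing $x_{12}^2$ we take

$$\delta_{12}=\delta+1,\quad\delta_{34}=\delta,\quad\delta_{14}=\delta_{23}=\delta',\quad\delta_{13}=k-\sigma,\quad\delta_{24}=\Delta'-\sigma.$$

The shift in $\delta_{12}$ produces a factor $\delta$. Treating the other three terms in the same way gives

$$T_k={2\pi^{d/2}\,\Gamma(k+\Delta'-\epsilon)\,|x_{24}|^{-2\Delta'}\over\Gamma(k)\Gamma(k+1)\Gamma(\Delta')\Gamma(\Delta'+1)}\int d\mu\,(\delta'-\delta)\,\Gamma(k-\sigma)\Gamma(\Delta'-\sigma).\tag{3.5}$$

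Since $\delta'-\delta=\sigma\langle1-2\alpha\rangle$, we can apply (3.1) and (3.2) with $n=1$. Restoring the coefficients from (2.2), (2.4) and (2.7), we obtain

$$W={\pi^{d/2}\,\Gamma(\Delta-\epsilon)\over2\,\Gamma(\Delta)\,|x_{13}|^{2\Delta}|x_{24}|^{2\Delta'}}\Big[\sum_{k\in\epsilon+\mathbb N}-\sum_{k\in\Delta+\mathbb N}\Big]I[1-2\alpha;h_k],\tag{3.6}$$

$$h_k(\rho)={\Delta'\,\Gamma(k)\,\Gamma(k+\Delta'-\epsilon)\over\Gamma(k+1-\epsilon)\,\Gamma(k+\Delta'+1)}\,F(k,\Delta';k+\Delta'+1;-\rho).$$

*c. Summing the two series*

Both series telescope under the $\alpha$-integral. To see this, define

$$H_k(\rho)={\Gamma(k)\,\Gamma(k+\Delta'-\epsilon)\over\Gamma(k-\epsilon)\,\Gamma(k+\Delta')}\int_0^1d\lambda\,\lambda^{\epsilon-1}F(k,\Delta';k+\Delta';-\lambda\rho).\tag{3.7}$$

The coefficient of $(\Delta')_n(-\rho)^n/n!$ in $H_k$ is

$${\Gamma(k+\Delta'-\epsilon)\,\Gamma(k+n)\over(n+\epsilon)\,\Gamma(k-\epsilon)\,\Gamma(k+\Delta'+n)}.$$

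The identity $(k+\Delta'-\epsilon)(k+n)-(k-\epsilon)(k+\Delta'+n)=\Delta'(n+\epsilon)$ then shows that

$$h_k=H_{k+1}-H_k.\tag{3.8}$$

This holds first for $|\rho|<1$, and then for all $\rho>-1$ by analyticity.

We also need the limit of large $k$. By Euler's integral, $F(k,\Delta';k+\Delta';-x)$ is the average of $(1+tx)^{-\Delta'}$ over $0<t<1$ with weight $t^{k-1}(1-t)^{\Delta'-1}$. The weight concentrates at $t=1$, and the prefactor in (3.7) tends to 1. Therefore

$$H_k(\rho)\to H_\infty(\rho)=\int_0^1d\lambda\,\lambda^{\epsilon-1}(1+\lambda\rho)^{-\Delta'},\tag{3.9}$$

independently of the fractional part of $k$.

Euler's integral also shows that $h_k>0$, so the partial sums of both series are bounded by $H_\infty$. This function decays as a power of $\rho$, which makes it integrable against $d\alpha/\alpha(1-\alpha)$. We may therefore sum under the integral. Since $H_\epsilon=0$, the result is

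$$\Big[\sum_{k\in\epsilon+\mathbb N}-\sum_{k\in\Delta+\mathbb N}\Big]h_k=H_\infty-(H_\infty-H_\Delta)={\Gamma(\Delta)\,\Gamma(\Delta+\Delta'-\epsilon)\over\epsilon\,\Gamma(\Delta-\epsilon)\,\Gamma(\Delta+\Delta')}\,\Phi_1.\tag{3.10}$$

Substitution in (3.6) proves (1.4). The answer is symmetric in $\Delta$ and $\Delta'$, although the two vertices were treated quite differently.

*d. Massless fields of any spin*

We strip off the factor $|x_{13}|^{-2\Delta}|x_{24}|^{-2\Delta'}$ and define the Mellin amplitude $M$ of the remaining function by writing it as $\int d\mu\,\Gamma(\Delta-\sigma)\Gamma(\Delta'-\sigma)\,M$.

We use the following characterization of exchange diagrams, from Appendix A.3 of the first paper of [5]. For a field of spin $J$ and twist $2\epsilon$, $M$ is a sum of simple poles at $\sigma_m=\epsilon+m$, $m\in\mathbb N$, plus a polynomial of degree at most $J-1$. The residues are fixed by requiring that these poles reproduce the conformal block of the dual operator. The polynomial depends on the choice of cubic vertices and represents contact diagrams. We now show that $I[p_J;\Phi_J]$ has this form.

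Let

$$f(\sigma)=\sum_{m=0}^\infty{r_m\over\sigma_m-\sigma},\qquad r_m={(1+\epsilon-\Delta)_m\,(1+\epsilon-\Delta')_m\over m!\,(\epsilon+J)_m}.\tag{3.11}$$

The series converges, since $r_m=O(m^{\epsilon-c})$ and $c>\epsilon$. Put

$$P(\sigma)=(\sigma-\epsilon)(\sigma+J-1),\qquad Q(\sigma)=(\sigma-\Delta)(\sigma-\Delta').$$

Then $P(\sigma_0)=0$ and $r_{m+1}P(\sigma_{m+1})=r_mQ(\sigma_{m+1})$. The $m$-th term of $P(\sigma)f(\sigma)-Q(\sigma)f(\sigma-1)$ is therefore

$${r_mP(\sigma_m)\over\sigma_m-\sigma}-{r_{m+1}P(\sigma_{m+1})\over\sigma_{m+1}-\sigma}-(c-\epsilon-1)\,r_m.$$

The sum of the first $n$ terms depends on $\sigma$ only through $r_nP(\sigma_n)/(\sigma_n-\sigma)$. Its values at two different points differ by $O(r_n)$, which tends to zero. Hence

$$P(\sigma)f(\sigma)-Q(\sigma)f(\sigma-1)=C\tag{3.12}$$

for some constant $C$.

Now let $\Phi$ be the function whose transform, on a line $0<{\rm Re}\,\sigma<\epsilon$, is

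$$\hat\Phi(\sigma)=\Gamma(\sigma)\Gamma(\sigma+J)\Gamma(\Delta-\sigma)\Gamma(\Delta'-\sigma)\,f(\sigma).$$

Since $\sigma\hat\Phi(\sigma)$ is analytic for $-1<{\rm Re}\,\sigma<\epsilon$, a shift of contour shows that $(\rho\,\partial_\rho+\epsilon)\Phi$ has the transform

$$(\epsilon-\sigma)\hat\Phi(\sigma)+(\sigma-1)\hat\Phi(\sigma-1)=-C\,\Gamma(\sigma)\Gamma(\sigma+J-1)\Gamma(\Delta-\sigma)\Gamma(\Delta'-\sigma).$$

By (3.2), $(\rho\,\partial_\rho+\epsilon)\Phi$ is a multiple of $F(\Delta,\Delta';c;-\rho)$. The function $\Phi$ is smooth at $\rho=0$, whereas the homogeneous solution $\rho^{-\epsilon}$ is not. So $\Phi$ is a multiple of $\Phi_J$, and $C\ne0$ because $\Phi\neq0$.

We fix the multiple at large $\rho$. The pole at $\sigma=\epsilon$ gives $\Phi\sim\Gamma(\epsilon)\Gamma(\epsilon+J)\Gamma(\Delta-\epsilon)\Gamma(\Delta'-\epsilon)\rho^{-\epsilon}$, while (1.3) gives

$$\Phi_J\sim b_J\,\rho^{-\epsilon},\qquad b_J={\Gamma(\epsilon+1)\,\Gamma(c)\,\Gamma(\Delta-\epsilon)\,\Gamma(\Delta'-\epsilon)\over\Gamma(\Delta)\,\Gamma(\Delta')\,\Gamma(c-\epsilon)}.\tag{3.13}$$

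By (3.1), the Mellin amplitude of $I[p_J;\Phi_J]$ is therefore

$$M={\epsilon\,\Gamma(c)\over\Gamma(\Delta)\Gamma(\Delta')\Gamma(c-\epsilon)\Gamma(\epsilon+J)}\;(\sigma)_J\langle p_J\rangle\;f(\sigma).\tag{3.14}$$

The factor $(\sigma)_J\langle p_J\rangle$ is a polynomial of degree $J$ in $\delta$ and $\sigma$. Setting $\sigma=\sigma_m$ in this factor, in the $m$-th term of $f$, changes $M$ by a polynomial of degree at most $J-1$. The rearranged sums converge for $\Delta+\Delta'>d/2$. This is automatic for $d\ge4$, and in the remaining range for $d=3$ they are defined by analytic continuation. Thus $M$ has the required form.

It remains to identify the contribution of the poles. We may take $\Delta$ and $\Delta'$ generic, since the other cases follow by continuity. The poles $\sigma_m$ contribute to $\Phi_J$ the sum

$$b_J\sum_m{(\epsilon)_m\over m!}(1+\rho)^{-\epsilon-m}=b_J\,\rho^{-\epsilon}.$$

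They therefore contribute $b_J\,g_J$ to the amplitude, where

$$g_J=\int_0^1d\alpha\,[\alpha(1-\alpha)]^{\epsilon-1}\,p_J(\alpha)\,[(\zeta-\alpha)(\bar\zeta-\alpha)]^{-\epsilon}.\tag{3.15}$$

This is a form of the conserved current block [12,13], as can be checked directly. The Casimir operator of [13], whose variables are $1/\zeta$ and $1/\bar\zeta$, reads

$$\partial_\zeta\,\zeta(\zeta-1)\partial_\zeta+\partial_{\bar\zeta}\,\bar\zeta(\bar\zeta-1)\partial_{\bar\zeta}+{2\epsilon\over\zeta-\bar\zeta}\big[\zeta(\zeta-1)\partial_\zeta-\bar\zeta(\bar\zeta-1)\partial_{\bar\zeta}\big].$$

On the last factor of (3.15) it acts as $\alpha(\alpha-1)\partial_\alpha^2+\epsilon(2\alpha-1)\partial_\alpha-2\epsilon$. This operator is symmetric for the weight $[\alpha(1-\alpha)]^{\epsilon-1}$. Its eigenvalue on $p_J$ is $(J-1)(J+d-2)$, which is the Casimir eigenvalue for spin $J$ and dimension $d-2+J$.

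For the boundary condition, put $\kappa=\epsilon+J$ and use Rodrigues' formula

$$[\alpha(1-\alpha)]^{\epsilon-1}p_J={1\over(\epsilon)_J}\,\partial_\alpha^J[\alpha(1-\alpha)]^{\kappa-1}.$$

After $J$ partial integrations we find

$$g_J\sim(-1)^J\,{\Gamma(\kappa)^2\over\Gamma(2\kappa)}\;\zeta^{-\epsilon}\,\bar\zeta^{-\kappa}F(\kappa,\kappa;2\kappa;1/\bar\zeta)\qquad(\zeta\to\infty,\ \ \bar\zeta>1),\tag{3.16}$$

which is the behavior that defines the block. Hence $I[p_J;\Phi_J]$ is the massless spin $J$ exchange diagram, up to normalization and contact diagrams with at most $2J-2$ derivatives.

## 4. Singularities and Explicit Evaluation

*a. The direct channel*

The limit $x_{13}\to0$ corresponds to large $\rho$. The transform of $\Phi_J$ has three series of poles on the right, beginning at $\epsilon$, $\Delta$ and $\Delta'$. The first gives the block $b_Jg_J$, and the other two give the double-trace terms. Logarithms can occur only when two series overlap, as they do for the dimensions considered in [1].

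For $d=4$ the $\lambda$-integral in (1.3) is immediate, and the block separates explicitly for all real $\Delta,\Delta'>1$:

$$\Phi_J={c-1\over(\Delta-1)(\Delta'-1)}\cdot{1-F(\Delta-1,\Delta'-1;c-1;-\rho)\over\rho}.\tag{4.1}$$

*b. The crossed channel*

The limit $x_{12}\to0$ corresponds to $(X,Y)\to(0,1)$. Fix a small $\eta>0$ and divide the $\alpha$-integral at $X/\eta$ and $\eta$. The part $\alpha>\eta$ is analytic in $X$ and $Y$ near $(0,1)$. So is the part $\alpha<X/\eta$, as one sees by rescaling $\alpha\to X\alpha$.

On the annulus $X/\eta\le|\alpha|\le\eta$ we have $|\rho|<1$. There the integrand has a convergent Laurent expansion $\sum_mL_m\alpha^{m-1}$. The $L_m$ are analytic in $X$ and $Y$, and $L_{-m}$ is divisible by $X^m$ for $m>0$. Every term with $m\ne0$ therefore integrates to an analytic function, while the term $m=0$ gives $L_0\ln(\eta^2/X)$. Thus

$$I[p_J;\Phi_J]=-L_0\,\ln X+\text{analytic},\tag{4.2}$$

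$$L_0=\sum_{n=0}^\infty{(-1)^n\,\epsilon\,(\Delta)_n(\Delta')_n\over(n!)^2\,(\epsilon+n)\,(c)_n}\;{\partial^n\over\partial\alpha^n}\left[{p_J(\alpha)\,(\alpha-\zeta)^n(\alpha-\bar\zeta)^n\over(1-\alpha)^{n+1}}\right]_{\alpha=0}.\tag{4.3}$$

The $n$-th term is a polynomial in $\zeta,\bar\zeta$ with no monomial of degree below $n$. Each order of the expansion is therefore a finite sum. The other crossed channel follows by interchanging $X$ and $Y$, which multiplies the amplitude by $(-1)^J$.

Since $L_0=1$ at $\zeta=\bar\zeta=0$, the prefactor in (1.4) is the coefficient of the leading term $-\ln X$. For $d=4$ it equals $\pi^2/[2(\Delta+\Delta'-1)]$. This agrees with the result of inserting eq. (4.25) of [1] into eqs. (3.25), (3.10) and (3.4) of that paper and summing over $\ell$.

*c. Generic amplitudes are not finite sums of $\bar D$-functions*

The finite formulas of [2,9,10] amount to writing the Mellin integrand as a finite sum of products of $\Gamma$-functions of the type (3.4), with arbitrary weights and with powers of $X$ and $Y$ allowed. We show that this is impossible if neither $\Delta$ nor $\Delta'$ belongs to $\mathbb Z\cup(\epsilon+\mathbb Z)$.

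At fixed $\delta$, each such product is a hypergeometric term in $\sigma$, meaning that $\sigma\to\sigma+1$ multiplies it by a rational function. A finite formula would make $f$ a finite sum of hypergeometric terms. Terms whose ratios are not rational are linearly independent over the rational functions [14]. The rational part of $f$ would then solve (3.12) by itself, with $C\ne0$.

Suppose this rational solution has a pole. Let $\sigma_-$ and $\sigma_+$ be its leftmost and rightmost poles in the same class modulo $\mathbb Z$. Cancellation of poles in (3.12) requires $P(\sigma_-)=0$ and $Q(\sigma_++1)=0$. Then $\Delta$ or $\Delta'$ differs from $\epsilon$ or $1-J$ by an integer, contrary to our assumption.

So the solution is a non-zero polynomial, say of degree $n$. The left side of (3.12) then has degree $n+1$, with leading coefficient proportional to $n+c-\epsilon>0$. It cannot be constant, and the claim follows.

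*d. Odd $d$: elliptic integrals*

For odd $d$, none of the amplitudes can be written in terms of multiple polylogarithms with algebraic arguments and coefficients. This class of functions is preserved when one takes the leading asymptotic coefficient in one variable, and its members have monodromy groups with a solvable subgroup of finite index.

By (3.13) and (3.16), the coefficient of $\zeta^{-\epsilon}$ in our amplitude is a non-zero multiple of $\bar\zeta^{-\kappa}F(\kappa,\kappa;2\kappa;1/\bar\zeta)$. Contact diagrams do not affect this coefficient. For half-integer $\kappa$ the hypergeometric equation is irreducible and contiguous to that of $F({1\over2},{1\over2};1;\cdot)$. Its projective monodromy group is therefore the free group $\Gamma(2)/\{\pm1\}$, which has no solvable subgroup of finite index.

Now let $\Delta$ and $\Delta'$ be integers. We introduce the elliptic curve and the three integrals

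$$v^2=\alpha(1-\alpha)(\alpha-\zeta)(\alpha-\bar\zeta),\qquad E_n=\int_0^1{\alpha^n\,d\alpha\over v}\,\arctan{v\over\alpha(1-\alpha)},\quad n=0,1,2.\tag{4.4}$$

They do not depend on $d$, $J$, $\Delta$ or $\Delta'$. The argument of the arctangent is $\sqrt\rho$, and

$$d\arctan\sqrt\rho={\alpha(1-\alpha)\over2v}\,d\ln(1+\rho).\tag{4.5}$$

So the $E_n$ are iterated integrals of length two of rational differentials on the curve. They are elliptic polylogarithms in the sense of [15]. We shall show that, for any polynomial $p$,

$$I[p;\Phi_J]=R_0E_0+R_1E_1+R_2E_2+(\text{classical polylogarithms of weight}\le2),\tag{4.6}$$

with all coefficients rational in $\zeta$ and $\bar\zeta$.

First, Euler's integral can be written as

$$F(\Delta,\Delta';c;-x)\propto x^{1-c}\int_1^{1+x}dt\,(t-1)^{\Delta-1}(1+x-t)^{\Delta'+J-2}\,t^{-\Delta'}.$$

Expanding the integrand shows that this is a linear combination of $\ln(1+x)$ and $1$, with Laurent polynomials in $x$ as coefficients. To obtain $\Phi_J$ we multiply by the half-integer power $x^{\epsilon-1}$ and integrate from $0$ to $\rho$. One partial integration removes the logarithm, and the remaining integrals give powers and $\arctan\sqrt x$. The resulting primitive is $\sqrt x$ times a Laurent series, so the lower limit contributes no constant. Thus

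$$\Phi_J={2b_J\over\pi}\,\rho^{-\epsilon}\arctan\sqrt\rho+U(1/\rho)\ln(1+\rho)+V(1/\rho).\tag{4.7}$$

The first coefficient is fixed by (3.13). Since $\Phi_J$ vanishes at infinity, $U$ and $V$ are polynomials without constant term.

In (1.2), the last two terms of (4.7) give rational functions of $\alpha$, multiplied by $1$ or by

$$\ln(1+\rho)=\ln\big(X(1-\alpha)+Y\alpha\big)-\ln\alpha-\ln(1-\alpha).$$

Their integrals are classical polylogarithms of weight at most two.

The first term of (4.7) gives $\int_0^1R(\alpha)\arctan\sqrt\rho\;d\alpha/v$, where $R$ is rational with poles only at $\zeta$, $\bar\zeta$ and $\infty$. We lower the orders of these poles by subtracting the differentials of $v(\alpha-\zeta)^{-n}$, $v(\alpha-\bar\zeta)^{-n}$ and $v\alpha^n$. This leaves

$$R\,{d\alpha\over v}=(R_0+R_1\alpha+R_2\alpha^2)\,{d\alpha\over v}+d(Sv),$$

with $S$ rational and regular at $0$ and $1$. The last term may be integrated by parts. There is no surface term because $v$ vanishes at both ends, and by (4.5) the new integrand is rational. This proves (4.6) and gives a finite procedure for finding the coefficients.

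*e. Two examples in AdS$_4$*

For $d=3$ and $\Delta=\Delta'=1$, eq. (4.7) reads

$$\Phi_1={2\arctan\sqrt\rho\over\sqrt\rho}-{\ln(1+\rho)\over\rho},\qquad3\Phi_2={8\arctan\sqrt\rho\over\sqrt\rho}+{2\over\rho}-{(6\rho+2)\ln(1+\rho)\over\rho^2}.\tag{4.8}$$

For gauge boson exchange, put $q=(\alpha-\zeta)(\alpha-\bar\zeta)$, so that $1-2\alpha=Y-X-\partial_\alpha q$. Two non-elliptic integrals occur. By (3.1) and (3.2), the first is the box function,

$$\int_0^1{d\alpha\over q}\,\ln(1+\rho)=\bar D_{1111}(X,Y).$$

The second is $\int\ln(1+\rho)\,d\ln q$. It is evaluated by writing $q=\rho\,\alpha(1-\alpha)$ and cutting off both ends of the interval; the cutoffs cancel in the sum. We obtain

$$W={\pi^2\over2x_{13}^2x_{24}^2}\Big[2E_0-4E_1+(X-Y)\bar D_{1111}+{\ln^2Y-\ln^2X\over2}+{\rm Li}_2\Big(1-{X\over Y}\Big)-{\rm Li}_2\Big(1-{Y\over X}\Big)\Big].\tag{4.9}$$

The second example is the supergravity correlator of the dimension 1 scalars on AdS$_4\times S^7$. Let $e_i$ be the null $SO(8)$ polarizations. Set $e_{12}=(e_1\cdot e_2)(e_3\cdot e_4)$, and define $e_{13}$ and $e_{14}$ similarly. Up to normalization, the Mellin amplitude found in [16] is the sum over the three channels of

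$$e_{13}\,{\delta\delta'\,e_{13}-(\sigma+1)(\delta'e_{12}+\delta\,e_{14})\over\sigma(\sigma+1)}\left[{4\,\Gamma({1\over2}-\sigma)\over\sqrt\pi\,\Gamma(1-\sigma)}-4-2\sigma\right].$$

The fraction in front is $\langle\alpha(1-\alpha)e_{13}-(1-\alpha)e_{12}-\alpha e_{14}\rangle$. By (3.2), the square bracket multiplied by $\Gamma(\sigma)^2\Gamma(1-\sigma)^2$ is the transform of $3\Phi_2$. The correlator is therefore proportional to

$${e_{13}\over x_{13}^2x_{24}^2}\int_0^1d\alpha\,\Big(e_{13}-{e_{12}\over\alpha}-{e_{14}\over1-\alpha}\Big)\,\Phi_2(\rho)+(2\leftrightarrow3)+(3\leftrightarrow4).\tag{4.10}$$

The scalar, vector and graviton exchanges of the supermultiplet all combine into the elementary function $\Phi_2$ of (4.8). The reduction (4.6) applies to each channel.

## 5. Conclusions and Outlook

The gauge boson exchange diagram is given exactly by the single integral (1.4), for every $d\ge3$ and all real $\Delta,\Delta'>d/2-1$. By (3.1)–(3.4), the contact diagram with the same external legs is proportional to $I[1;F(\Delta,\Delta';\Delta+\Delta';-\rho)]$. To pass from contact to exchange, one inserts the factor $1-2\alpha$ and averages over rescalings $\rho\to\lambda\rho$ with weight $\lambda^{\epsilon-1}$. This remains true for generic dimensions, where no finite sum of $\bar D$-functions exists.

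The formula extends to massless fields of every spin. For $J\ge2$ we have not determined the contact terms belonging to a particular bulk action, such as minimally coupled Einstein gravity. They affect neither the single-trace block nor the elliptic terms in (4.6).

Our derivation relied on the first order equation obeyed by $\Phi_J$, whose homogeneous solution $\rho^{-\epsilon}$ produces the conserved current block. It would be interesting to know whether massive fields of general spin, or diagrams with more external legs, admit equally short formulas.

## References

[1] E. D'Hoker and D.Z. Freedman, "Gauge boson exchange in AdS$_{d+1}$", hep-th/9809179.

[2] E. D'Hoker, D.Z. Freedman and L. Rastelli, "AdS/CFT 4-point functions: How to succeed at z-integrals without really trying", hep-th/9905049.

[3] J. Penedones, "Writing CFT correlation functions as AdS scattering amplitudes", arXiv:1011.1485.

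[4] M.F. Paulos, "Towards Feynman rules for Mellin amplitudes in AdS/CFT", arXiv:1107.1504.

[5] M.S. Costa, V. Gonçalves and J. Penedones, "Conformal Regge theory", arXiv:1209.4355; "Spinning AdS propagators", arXiv:1404.5625.

[6] Ankur, L. Di Pietro, V. Gorbenko, S. Komatsu and V. Sacchi, "Dressing and screening in Anti-de Sitter", arXiv:2601.04321.

[7] E. Hijano, P. Kraus, E. Perlmutter and R. Snively, "Witten diagrams revisited: The AdS geometry of conformal blocks", arXiv:1508.00501.

[8] D. Carmi, "Loops in AdS: From the spectral representation to position space II", arXiv:2104.10500.

[9] A. Lipstein, R. Ruzziconi and A. Yelleshpur Srikant, "Towards a flat space Carrollian hologram from AdS$_4$/CFT$_3$", arXiv:2504.10291.

[10] M. Nocchi and L. Rastelli, "An infrared-safe S-matrix for $\mathcal N=4$ super Yang-Mills", arXiv:2611.21713, §4.1 and Appendix D.

[11] T. Heckelbacher, I. Sachs, E. Skvortsov and P. Vanhove, "Analytical evaluation of AdS$_4$ Witten diagrams as flat space multi-loop Feynman integrals", arXiv:2201.09626; S.F. Stawinski, "An elliptic one-loop amplitude in Anti-de-Sitter space", arXiv:2309.15059.

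[12] S. Ferrara, R. Gatto, A.F. Grillo and G. Parisi, Nucl. Phys. **B49** (1972) 77.

[13] F.A. Dolan and H. Osborn, "Conformal four point functions and the operator product expansion", hep-th/0011040; "Conformal partial waves and the operator product expansion", hep-th/0309180; "Conformal partial waves: Further mathematical results", arXiv:1108.6194.

[14] M. Petkovšek, H.S. Wilf and D. Zeilberger, *A = B*, A.K. Peters (1996), Chapter 5.

[15] J. Broedel, C. Duhr, F. Dulat and L. Tancredi, "Elliptic polylogarithms and iterated integrals on elliptic curves I: general formalism", arXiv:1712.07089.

[16] X. Zhou, "On superconformal four-point Mellin amplitudes in dimension $d>2$", arXiv:1712.02800; S.M. Chester, S.S. Pufu and X. Yin, "The M-theory S-matrix from ABJM: Beyond 11D supergravity", arXiv:1804.00949.
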